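\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\mfG}{\mathfrak{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Aut}{Aut}

\title[Borel subgroups over valuation rings]{A short proof of the presentation of Borel subgroups of Kac--Moody groups over valuation rings}
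\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corveleyn proved that the unipotent part of the Borel subgroup of a Kac--Moody group over a local B\'ezout domain is the amalgam of its rank $2$ subgroups, provided that its rank $3$ subgroups are and that the residue field is not too small. We give a short proof. The rank $3$ hypothesis lets the simple reflections act on large subgroups of the amalgam, and from this action we write down a covering of the building over the field of fractions. The same action gives a short proof of the corresponding theorem for simply laced Chevalley groups, which we extend to all commutative rings with no quotient $\mathbb{F}_2$.
\end{abstract}
\maketitle

\section{Introduction}

To a generalised Cartan matrix (GCM) $A=(A_{ij})_{i,j\in I}$ and a ring $R$, Tits \cite{Tit87} attached a Kac--Moody group $\mfG_A(R)$, generated by root groups $U_\alpha\cong(R,+)$ indexed by the real roots of $A$. The positive root groups generate the unipotent part $U^+_R$ of the standard Borel subgroup. For $J\subseteq I$, set $U_J:=\langle U_{\alpha_j}\mid j\in J\rangle$, where the $\alpha_j$ are the simple roots, and abbreviate $U_i:=U_{\{i\}}$ and $U_{ij}:=U_{\{i,j\}}$. The question considered here is whether $U^+_R$ is the amalgamated product of the groups $U_{ij}$ along the groups $U_i$.

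When $A$ is a Cartan matrix, Tits \cite{Tit86} reduced this question to rank $3$, and answered it positively in type $A_3$ over fields other than $\F_2$. For type $A_3$ over rings containing $1/2$, see \cite{BD01} and \cite[Appendix C]{OS24}. Corveleyn \cite[Theorem A]{Cor26} treated all simply laced Cartan matrices, over rings in which $1$ is a sum of two units. Such a ring has no quotient $\F_2$, so that result is contained in the following one.

\begin{thmintro}\label{thmA}
If $A$ is a simply laced Cartan matrix and the ring $R$ has no quotient $\F_2$, then $U^+_R$ is the amalgamated product of the groups $U_{ij}$ along the groups $U_i$.
\end{thmintro}

In type $A_3$ the condition on $R$ is necessary, by an example of Tits (see \cite[\S5]{Cor26}). The ring $\Z[(1+\sqrt{-11})/2]$ satisfies it, although its only units are $\pm1$.

Call $A$ \emph{$n$-spherical} if $A_J:=(A_{ij})_{i,j\in J}$ is spherical, i.e.\ a Cartan matrix, whenever $|J|\leq n$. For $3$-spherical $A$, the reduction to rank $3$ was carried out over fields by Devillers and M\"uhlherr \cite{DM07}. The main theorem of \cite{Cor26} extends it to local B\'ezout domains, that is, to valuation rings, under the condition
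\begin{equation}\label{co}\tag{co}
\begin{aligned}
&R\text{ has no quotient }\F_2\text{ if some }A_{ij}A_{ji}\text{ equals }2\text{ or }3,\\
&\text{and no quotient }\F_3\text{ if some }A_{ij}A_{ji}\text{ equals }3.
\end{aligned}
\end{equation}
Our main purpose is to give a simpler proof of that theorem. For a domain $R$ with field of fractions $\K$, a bar denotes the image under the natural map $\varphi_R\colon\mfG_A(R)\to\mfG_A(\K)$.

\begin{thmintro}\label{thmB}
Let $A$ be $2$-spherical and let $R$ be a valuation ring satisfying \eqref{co}. Assume that
\begin{equation}\label{rk3}\tag{rk3}
\text{if }|L|=3,\text{ then }U_L\text{ is the amalgamated product of the }U_{ij}\text{ along the }U_i\quad(i,j\in L).
\end{equation}
Then $\ov U^+_R$ is the amalgamated product of the groups $\ov U_{ij}$ along the groups $U_i$ $(i,j\in I)$, and $\varphi_R$ is injective on $U^+_R$.
\end{thmintro}

In \cite{Cor26} the rank $3$ hypothesis is imposed on $\mfG_{A_L}(R)\cap U^+_R$ (Theorem B there), or on the rank $3$ subgroups of $\ov U^+_R$ (Theorem 4.11 there). In both cases the amalgam of type $A_L$ injects into $\mfG_A(R)$, which is \eqref{rk3}. So Theorem~\ref{thmB} covers both statements. We also recover \cite[Corollary C]{Cor26}.

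\begin{corintro}\label{corC}
Let $A$ be simply laced and let $R$ be a valuation ring with residue field other than $\F_2$. Then $\ov U^+_R$ is the amalgamated product of the $\ov U_{ij}$ along the $U_i$ if and only if $A$ is $3$-spherical.
\end{corintro}

The proof of Theorem~\ref{thmB} in \cite{Cor26} starts from the structure theory of Kac--Moody groups over local rings due to Marquis and M\"uhlherr \cite{MM25}. It derives a Birkhoff decomposition over $R$, uses it to construct a residual filtration of the building, and then applies the simple connectedness criterion of \cite{DM07} and Tits' lemma. We need none of these steps. Two things are retained: the simple connectedness of buildings, and the idea of sorting chambers by their Birkhoff cell over the residue field. Otherwise we use only standard facts about Chevalley groups and about Kac--Moody groups over fields.

Our argument runs as follows. Let $\wt U$ be the amalgam and $\W$ the Weyl group. Each defining relation of $\wt U$ involves two indices, so its conjugate by a simple reflection $s_i$ involves at most three. By \eqref{rk3}, $s_i$ therefore acts on the kernel of the retraction $\wt U\to U_i$. This action makes an explicit subset of $\W\times\wt U$, containing $\{1\}\times\wt U$, into a covering of the building of $\mfG_A(\K)$. Since closed galleries lift to closed galleries, $\wt U$ injects into $\mfG_A(\K)$.

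Some of these ideas have precedents. Automorphisms of the kernel of a retraction onto a simple root group, together with a chamber system built from $\W$ and a unipotent group, are used by Bischof \cite{Bis24} to construct RGD-systems over $\F_2$. Our proof of Tits' reduction in the spherical case imitates Lusztig's construction of PBW bases (see \cite[Chapter 8]{Jan96}). The computation in type $A_3$ starts from the commuting subgroups of \cite[\S16]{Tit86}, as does the one in \cite{Cor26}.

Section~\ref{sec:prelim} lists the facts we use. In Section~\ref{sec:refl} we construct the action of the simple reflections, and in Section~\ref{sec:cover} we prove Theorem~\ref{thmB}. Section~\ref{sec:spherical}, which is not needed for Theorem~\ref{thmB}, treats the spherical case. Theorem~\ref{thmA} and Corollary~\ref{corC} are deduced in Section~\ref{sec:final}.

\begin{notation}
Rings are commutative and unital. We write $x^y:=y^{-1}xy$ and $[x,y]:=x^{-1}x^y$.
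\end{notation}

\section{Preliminaries}\label{sec:prelim}

Throughout, $A$ is $2$-spherical, $R$ satisfies \eqref{co}, and either $R$ is a domain or $A$ is spherical.

\subsection{Weyl group and root groups}
Let $\W=\langle s_i\mid i\in I\rangle$ be the Weyl group, $\ell$ its length function, and $\Phi=\Phi^+\sqcup\Phi^-$ the set of real roots. For $J\subseteq I$, let $\Phi^+(J)$ be the set of positive roots in the span of $\{\alpha_j\mid j\in J\}$, and set
\[\W_J:=\langle s_j\mid j\in J\rangle,\qquad \W^J:=\{a\in\W\mid a\Phi^+(J)\subseteq\Phi^+\}.\]
Multiplication $\W^J\times\W_J\to\W$ is a bijection, under which lengths add.

Write $G_R:=\mfG_A(R)$ for the simply connected group of \cite[Definition 7.47]{Mar18}. It has root groups $U_\alpha=x_\alpha(R)$, a torus $T_R$, and subgroups $U_R^\pm$ and $B_R^\pm=T_RU^\pm_R$. Set
\[U^+_{JR}:=\langle U_\alpha\mid\alpha\in\Phi^+(J)\rangle,\qquad G_{JR}:=\langle U_{\pm\alpha_j}\mid j\in J\rangle.\]
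The elements $\tilde s_i:=x_{\alpha_i}(1)x_{-\alpha_i}(1)x_{\alpha_i}(1)$ satisfy the braid relations \cite[Proposition 7.57]{Mar18}. Hence any reduced word for $w\in\W$ defines the same element $\tilde w\in G_R$, and $\tilde wU_\alpha\tilde w^{-1}=U_{w\alpha}$. We use two facts about root systems of finite type.

\begin{enumerate}
\item[(U1)] If $A_L$ is spherical, each element of $U^+_{LR}$ is uniquely a product $\prod_{\alpha\in\Phi^+(L)}x_\alpha(r_\alpha)$, taken in any fixed order \cite[Proposition 1]{Tit87}. By the commutator relations, deleting the factors with $\alpha\notin\Phi^+(J)$ is a homomorphism, for any $J\subseteq I$.
\item[(U2)] If $|J|\leq2$, then \eqref{co} implies $U_J=U^+_{JR}$ \cite[Lemma 11.1]{All16}.
\end{enumerate}
In particular, if $R$ is a domain and $|J|\leq2$, then $\varphi_R$ is injective on $U_J$.

\subsection{Kac--Moody groups over fields}
For a field $F$ and $\varepsilon\in\{\pm\}$, we have the Bruhat and Birkhoff decompositions
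\[G_F=\coprod_{w\in\W}B_F^\varepsilon\tilde wB_F^\varepsilon=\coprod_{w\in\W}B_F^+\tilde wB_F^-.\]
Moreover $U_F^\pm\cap B_F^\mp=\{1\}$, and $\tilde aB^+_F\tilde z\subseteq B^+_F\tilde a\tilde zB^+_F$ whenever $\ell(az)=\ell(a)+\ell(z)$. See \cite[Corollary 7.70 and \S B.3]{Mar18}. If $A_J$ is spherical, then $G_{JF}$ is the image of the Chevalley group $\mfG_{A_J}(F)$, and each Bruhat cell of the latter maps into the corresponding cell of $G_F$.

If $R$ is a local domain with field of fractions $\K$ and residue field $k$, we write $g_\K\in G_\K$ and $g_k\in G_k$ for the images of $g\in G_R$.

\begin{lemma}\label{lem:reduce}
Let $R$ be a local domain, $A_J$ spherical and $g\in G_{JR}$. If $g_\K\in B^-_\K$, then $g_k\in B^-_k$.
\end{lemma}
\begin{proof}
Write $g$ as a word in the elements $x_{\pm\alpha_j}(r)$, with $j\in J$ and $r\in R$. Evaluate this word in the adjoint representation of type $A_J$, using a Chevalley basis ordered by decreasing height. This gives a matrix over $R$. By the compatibility of Bruhat cells, for $F\in\{\K,k\}$ we have $g_F\in B^-_F$ if and only if this matrix is lower triangular over $F$. If it is so over $\K$, it is so over $k$.
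\end{proof}

\subsection{Buildings}
The chambers of the building of $G_\K$ are the elements of $\Delta:=G_\K/B^-_\K$. The \emph{$i$-panel} of $gB_\K^-$ consists of the chambers $ghB^-_\K$ with $h\in G_{\{i\}\K}$. The natural map $\SL_2(\K)\to G_{\{i\}\K}$ sends $\begin{psmallmatrix}1&r\\0&1\end{psmallmatrix}$ to $x_{\alpha_i}(r)$ and $\begin{psmallmatrix}0&1\\-1&0\end{psmallmatrix}$ to $\tilde s_i$. It identifies the $i$-panel of $B^-_\K$ with $\mathbb P^1(\K)$, the chamber $B^-_\K$ being the point $(0:1)$.

A \emph{gallery} of type $(i_1,\dots,i_l)$ is a sequence of chambers $d_0,\dots,d_l$ in which $d_t$ lies in the $i_t$-panel of $d_{t-1}$. It is a \emph{$J$-gallery} if all $i_t$ belong to $J$, and \emph{closed} if $d_l=d_0$. Buildings are simply connected, in the following sense.

\begin{proposition}[{\cite[Theorem 4.3]{Ron89}}]\label{prop:sc}
Every closed gallery in $\Delta$ can be turned into a gallery of length $0$ by finitely many moves, each of which replaces a $J$-subgallery, for some $J$ with $|J|\leq2$, by a $J$-gallery with the same ends.
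\end{proposition}

\section{Action of the simple reflections on the amalgam}\label{sec:refl}

Let $\wt U$ be the amalgamated product of the $U_{ij}$ along the $U_i$, and let $\pi\colon\wt U\to U^+_R$ be the canonical map. The groups $U_i$ generate $\wt U$. In this section we assume \eqref{rk3}. Thus for $|L|\leq3$ we may regard $U_L$ as a subgroup of $\wt U$, on which $\pi$ is the identity.

Let $|J|\leq2$. By (U1) and (U2), there is a retraction $\rho_J\colon\wt U\to U_J$ which kills $U_l$ for all $l\notin J$. So
\[\wt U=N_J\rtimes U_J,\qquad\text{where }N_J:=\Ker\rho_J.\]
We write $N_i:=N_{\{i\}}$. Note that $N_J\subseteq N_i$ for $i\in J$.

\begin{proposition}\label{prop:theta}
There are automorphisms $\theta_i\in\Aut(N_i)$, for $i\in I$, such that:
\begin{enumerate}[(a)]
\item $\pi(\theta_i(n))=\tilde s_i\pi(n)\tilde s_i^{-1}$ for all $n\in N_i$;
\item $\theta_i$ preserves $N_i\cap U_L$ whenever $i\in L$ and $|L|\leq3$;
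\item if $J=\{i,j\}$ with $i\neq j$, then $\theta_i$ and $\theta_j$ preserve $N_J$, and their restrictions to $N_J$ satisfy the braid relation.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $i$. For $j,l\in I\setminus\{i\}$, consider the following subgroups of $G_R$:
\[M_j:=\langle U_\alpha\mid\alpha\in\Phi^+(\{i,j\})\setminus\{\alpha_i\}\rangle,\qquad M_{jl}:=\langle M_j,M_l\rangle\leqslant U_{\{i,j,l\}}.\]
We have $U_{ij}=M_j\rtimes U_i$, and $\tilde s_i$ normalises $M_j$ because $s_i$ permutes $\Phi^+(\{i,j\})\setminus\{\alpha_i\}$. Hence both $U_i$ and $\tilde s_i$ act on the amalgamated product $M$ of the $M_{jl}$ along the $M_j$.

The inclusions $M_{jl}\leqslant U_{\{i,j,l\}}\leqslant\wt U$ define a homomorphism $M\rtimes U_i\to\wt U$. The decompositions $U_{ij}=M_j\rtimes U_i$ and the inclusions $U_{jl}\leqslant M_{jl}$ define a homomorphism $\wt U\to M\rtimes U_i$. Both are the identity on $U_i$ and on each $M_j$, and these subgroups generate both groups. So the two maps are mutually inverse, and they identify $M$ with $N_i$. Let $\theta_i$ be the automorphism by which $\tilde s_i$ acts on $M$.

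Statement (a) holds on each $M_j$, hence on $N_i$. Statement (b) holds because $U_L$ is the product of $\langle M_j\mid j\in L\setminus\{i\}\rangle$ and $U_i$, so that the first of these groups is $N_i\cap U_L$.

Let $J=\{i,j\}$. The map $\rho_J$ is the identity on $M_j$ and kills $M_l$ for $l\notin J$. It therefore commutes with $\theta_i$ on $N_i$, so $\theta_i$ preserves $N_J$. By symmetry, so does $\theta_j$. By (b), both preserve $N_J\cap U_{J\cup\{l\}}$ for every $l\notin J$. As $\pi$ is injective on this subgroup, they satisfy the braid relation on it, by (a). Finally, these subgroups generate $N_J$. Indeed, the group $N'\leqslant N_J$ they generate is normalised by $U_J$ and contains every $U_l$ with $l\notin J$, so $N'U_J=\wt U$ and $N'=N_J$.
\end{proof}

Consequently, if $|J|\leq2$ and $y\in\W_J$ has reduced expression $s_{i_1}\cdots s_{i_d}$, then the automorphism $\theta_y:=\theta_{i_1}\cdots\theta_{i_d}$ of $N_J$ depends only on $y$, and
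\begin{equation}\label{eq:theta}
\pi(\theta_y(n))=\tilde y\,\pi(n)\,\tilde y^{-1}\qquad\text{for all }n\in N_J.
\end{equation}

\section{A covering of the building}\label{sec:cover}

In this section $R$ is a valuation ring with maximal ideal $\mathfrak m$, residue field $k$ and field of fractions $\K$, and \eqref{rk3} holds. The letter $J$ denotes a subset of $I$ with $|J|\leq2$.

\begin{definition}
For a pair $c=(w,u)\in\W\times\wt U$, set
\[\gamma(c):=\tilde w\,\pi(u)\in G_R\qquad\text{and}\qquad f(c):=\gamma(c)_\K B^-_\K\in\Delta.\]
We call $c$ \emph{admissible} if $\gamma(c)_k\in B^+_k\tilde w$.
\end{definition}

One may think of $u$ as a coordinate on the translate by $w$ of the big cell. Admissibility selects the translate according to the Birkhoff cell over $k$. All pairs $(1,u)$ are admissible.

Given $J$ and $c=(w,u)$, write $w=ay$ with $a\in\W^J$ and $y\in\W_J$, and $u=nv$ with $n\in N_J$ and $v\in U_J$. Define
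\[p_J(c):=(a,\theta_y(n))\qquad\text{and}\qquad q_J(c):=(y,v).\]
Then $(p_J,q_J)$ is a bijection from $\W\times\wt U$ to $(\W^J\times N_J)\times(\W_J\times U_J)$. We write $p_i:=p_{\{i\}}$.

\begin{lemma}\label{lem:factor}
Let $c\in\W\times\wt U$. Then:
\begin{enumerate}[(a)]
\item $\gamma(c)=\gamma(p_J(c))\,\gamma(q_J(c))$;
\item $p_J(p_i(c))=p_J(c)$ for all $i\in J$;
\item $c$ is admissible if and only if $p_J(c)$ and $q_J(c)$ are admissible.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) This follows from $\tilde w=\tilde a\tilde y$ and \eqref{eq:theta}.

(b) Write $c=(aye,nvx)$, where $a\in\W^J$, $y\in\W_J\cap\W^{\{i\}}$, $e\in\{1,s_i\}$, and $n\in N_J$, $v\in N_i\cap U_J$, $x\in U_i$. Then $p_i(c)=(ay,\theta_e(n)\theta_e(v))$. By Proposition~\ref{prop:theta}, $\theta_e(n)\in N_J$ and $\theta_e(v)\in U_J$. Hence
\[p_J(p_i(c))=(a,\theta_y\theta_e(n))=(a,\theta_{ye}(n))=p_J(c).\]

(c) Write $p_J(c)=(a,m)$ and $q_J(c)=(y,v)$. In $G_k$, set $B:=B_k^+$, $b:=\pi(m)_k\in B$ and $g:=\tilde yv_k\tilde y^{-1}\in G_{Jk}$. By (a), the admissibility of $c$, of $p_J(c)$ and of $q_J(c)$ means respectively that
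\[\tilde abg\in B\tilde a,\qquad\tilde ab\in B\tilde a,\qquad g\in B.\]
The Bruhat decomposition in type $A_J$ gives $z\in\W_J$ with $g\in T_kU^+_{Jk}\tilde zU^+_{Jk}$. Since $\ell(az)=\ell(a)+\ell(z)$, we have $\tilde abg\in B\tilde a\tilde zB$. If $z\neq1$, the first and third conditions therefore both fail. If $z=1$, the third condition holds, and $\tilde ag\tilde a^{-1}\in B$ because $a\in\W^J$. The first two conditions are then equivalent.
\end{proof}

\begin{lemma}\label{lem:local}
The map $f$ is injective on the admissible pairs in $\W_J\times U_J$. If $J=\{i\}$, it maps them onto the $i$-panel of $B^-_\K$.
\end{lemma}
\begin{proof}
Let $(y,v)$ and $(y',v')$ be two such pairs with the same image. Lemma~\ref{lem:reduce}, applied to $\gamma(y,v)^{-1}\gamma(y',v')$, gives $\gamma(y,v)_kB^-_k=\gamma(y',v')_kB_k^-$. By admissibility, $B^+_k\tilde yB^-_k=B^+_k\tilde y'B^-_k$, so $y=y'$. Then $(v^{-1}v')_\K\in U^+_\K\cap B^-_\K=\{1\}$, so $v=v'$.

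Let $J=\{i\}$. The pairs $(1,x_{\alpha_i}(r))$ with $r\in R$ and $(s_i,x_{\alpha_i}(r))$ with $r\in\mathfrak m$ are admissible. Their images are the points $(r:1)$ and $(1:-r)$ respectively. These exhaust $\mathbb P^1(\K)$, because $R$ is a valuation ring.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
It suffices to show that $\varphi_R\circ\pi$ is injective and that $\pi(\wt U)=U^+_R$.

Partition the admissible pairs into \emph{$J$-classes} according to the value of $p_J$. By Lemma~\ref{lem:factor}(c), $q_J$ maps each $J$-class bijectively onto the set of admissible pairs in $\W_J\times U_J$. By Lemma~\ref{lem:factor}(a), we have $f(c)=\gamma(p_J(c))_\K\cdot f(q_J(c))$, where the first factor is constant on the class. Lemmas~\ref{lem:local} and~\ref{lem:factor}(b) now give:
\begin{enumerate}[(i)]
\item $f$ maps each $\{i\}$-class bijectively onto an $i$-panel of $\Delta$;
\item $f$ is injective on each $J$-class;
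\item if $i\in J$, each $\{i\}$-class is contained in a $J$-class.
\end{enumerate}
Let $c_0$ be admissible. By (i), a gallery $d_0,\dots,d_l$ of type $(i_1,\dots,i_l)$ with $d_0=f(c_0)$ has a unique \emph{lift} $c_0,\dots,c_l$, where $c_t$ lies in the $\{i_t\}$-class of $c_{t-1}$ and $f(c_t)=d_t$. By (iii), the lift of a $J$-gallery stays in the $J$-class of $c_0$. By (ii), its last term is then determined by $c_0$ and $d_l$. So the moves of Proposition~\ref{prop:sc} do not change the last term of a lift, and every lift of a closed gallery is closed.

Now let $u\in\wt U$ satisfy $\pi(u)_\K=1$, and write $u=x_1\cdots x_l$ with $x_t\in U_{i_t}$. The pairs $c_t:=(1,x_1\cdots x_t)$ are admissible, and $p_{i_t}(c_t)=p_{i_t}(c_{t-1})$. They form a lift of the closed gallery $f(c_0),\dots,f(c_l)$. Hence $c_l=c_0$, that is, $u=1$.

The equality $\pi(\wt U)=U^+_R$ is known \cite[Proposition 4.2]{MM25}, but it also follows quickly from Proposition~\ref{prop:theta}. We show that $U_\beta\subseteq\pi(\wt U)$ by induction on the height of $\beta\in\Phi^+$. If $\beta$ is not simple, then $\beta=s_i\alpha$ for some $i$ and some $\alpha\in\Phi^+$ of smaller height. By induction, any $x\in U_\alpha$ has the form $\pi(n)v$ with $n\in N_i$ and $v\in U_i$. Then
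\[\tilde s_iv\tilde s_i^{-1}=\pi(\theta_i(n))^{-1}\cdot\tilde s_ix\tilde s_i^{-1}\in U_{-\alpha_i}\cap U^+_R,\]
and passing to $G_\K$ shows that $v=1$. Thus $U_\beta=\tilde s_iU_\alpha\tilde s_i^{-1}\subseteq\pi(\theta_i(N_i))$.
\end{proof}

\section{The spherical case}\label{sec:spherical}

\subsection{The reduction to rank 3}
When $\W$ is finite, the maps $\theta_i$ give a normal form in $\wt U$, and $R$ need not be a valuation ring. This reproves the reduction of \cite[Proposition 7]{Tit86}.

\begin{proposition}\label{prop:spherical}
If $A$ is spherical and \eqref{rk3} holds, then $\pi\colon\wt U\to U^+_R$ is an isomorphism.
\end{proposition}
\begin{proof}
For $w\in\W$, let $V_w\leqslant U^+_R$ be the product of the $U_\beta$ with $\beta\in\Phi^+\cap w\Phi^-$. If $\ell(s_iw)>\ell(w)$, then by (U1) multiplication $U_i\times\tilde s_iV_w\tilde s_i^{-1}\to V_{s_iw}$ is a bijection. Also by (U1), each $\rho_J$ factors through $\pi$, and
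\begin{equation}\label{eq:inN}
\pi^{-1}(V_w)\subseteq N_J\qquad\text{if }\ell(s_jw)>\ell(w)\text{ for all }j\in J.
\end{equation}
For reduced words $\mathbf w$, define subsets $E(\mathbf w)\subseteq\wt U$ by
\[E(\emptyset):=\{1\},\qquad E(s_i\mathbf w):=U_i\,\theta_i(E(\mathbf w)).\]
By induction on the length, using \eqref{eq:inN} with $J=\{i\}$, this makes sense and $\pi$ maps $E(\mathbf w)$ bijectively onto $V_w$, where $w$ is the element represented by $\mathbf w$.

We claim that $E(\mathbf w)$ depends only on $w$. Any two reduced words for $w$ are related by braid moves, and by the recursion it suffices to treat a braid move at the start of a word. So let $\mathbf{tv}$ be reduced, where $\mathbf t$ represents the longest element $\tau$ of $\W_J$ and $|J|=2$. By \eqref{eq:inN} we have $E(\mathbf v)\subseteq N_J$, and the recursion gives $E(\mathbf{tv})=E(\mathbf t)\,\theta_\tau(E(\mathbf v))$. The set $E(\mathbf t)$ lies in $U_J$ by Proposition~\ref{prop:theta}(b), and it maps onto $V_\tau=U_J$. Hence $E(\mathbf{tv})=U_J\,\theta_\tau(E(\mathbf v))$ for both choices of $\mathbf t$, proving the claim.

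Let $E$ be the set attached to the longest element $w_0$ of $\W$. For each $i$, some reduced word for $w_0$ starts with $s_i$, so $U_iE=E$. Thus $E=\wt U$, and $\pi$ maps it bijectively onto $V_{w_0}=U^+_R$.
\end{proof}

\subsection{The simply laced case in rank 3}

\begin{proposition}\label{prop:A3}
If $A$ is simply laced and $3$-spherical, and $R$ has no quotient $\F_2$, then \eqref{rk3} holds.
\end{proposition}
\begin{proof}
Let $L=\{1,2,3\}\subseteq I$, and let $Y$ be the amalgamated product of $U_{12}$, $U_{13}$ and $U_{23}$. We must show that $Y\to U_L$ is injective. If $A_L$ is decomposable, then $Y=U_{12}U_3$ after renumbering, and (U1) applies. So assume that $A_L$ has type $A_3$, with middle node $2$.

The quotient of $R$ by the ideal generated by all $t^2-t$ is a Boolean ring with no quotient $\F_2$, hence zero. Therefore
\begin{equation}\label{eq:ideal}
\text{the elements }s(t^2-t),\text{ for }s,t\in R,\text{ generate }(R,+).
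\end{equation}
In $Y$, define
\begin{align*}
a_t(r)&:=x_{\alpha_1}(r)^{x_{\alpha_2}(t)}=x_{\alpha_1}(r)\,x_{\alpha_1+\alpha_2}(\pm rt),\\
b_t(s)&:=x_{\alpha_3}(s)^{x_{\alpha_2}(t)}=x_{\alpha_3}(s)\,x_{\alpha_2+\alpha_3}(\pm st).
\end{align*}
The $a_t(r)$ commute with one another, as do the $b_t(s)$, and
\begin{equation}\label{eq:ab}
a_t(r)=a_0(r-rt)\,a_1(rt),\qquad b_t(s)=b_1(st)\,b_0(s-st),\qquad[a_t(r),b_t(s)]=1.
\end{equation}
So the subgroups $P:=\langle a_0(R),b_1(R)\rangle$ and $Q:=\langle a_1(R),b_0(R)\rangle$ centralise each other, and $Z:=P\cap Q$ is central in $H:=PQ$. Moreover $U_2$ normalises $H$, and $Y=HU_2$. Set
\[\lambda(r,s):=[a_0(r),b_1(s)]\in P,\qquad\mu(r,s):=[a_1(r),b_0(s)]\in Q.\]
Then \eqref{eq:ab} gives
\begin{equation}\label{eq:key}
\lambda(r-rt,st)\,\mu(rt,s-st)=1\qquad\text{for all }r,s,t\in R.
\end{equation}

We first show that each $\kappa\in\{\lambda,\mu\}$ takes its values in $Z$. By \eqref{eq:key}, applied to $t$ and to $1-t$, both $\kappa(r-rt,st)$ and $\kappa(rt,s-st)$ lie in $Z$. The identities $[xz,y]=[x,y]^z[z,y]$ and $[x,zy]=[x,y][x,z]^y$ then give
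\[\kappa(r,st)\equiv\kappa(rt,st)\equiv\kappa(rt,s)\pmod Z.\]
Hence $\kappa(r,s)\equiv\kappa(1,rs)$, and $\kappa(1,s(t-t^2))\equiv\kappa(1-t,st)\equiv1$. The elements $s$ with $\kappa(1,s)\equiv1$ form an additive subgroup of $R$, which is all of $R$ by \eqref{eq:ideal}. So $\kappa\equiv1$.

Being central, the commutators $\lambda$ and $\mu$ are biadditive. Write $Z$ additively and set $\eta:=\lambda+\mu$. Then \eqref{eq:key} reads
\[\lambda(r,st)+\mu(rt,s)=\eta(rt,st).\]
The left side is additive in $t$. Comparing the values at $t$, $1$ and $t+1$ gives $\eta(rt,s)+\eta(r,st)=0$. Taking $t=1$ shows that $2\eta=0$. It follows that $\eta(r,s)=h(rs)$ for the additive map $h:=\eta(1,\cdot)$. Substituting $\mu=\eta-\lambda$, we obtain
\begin{equation}\label{eq:move}
\lambda(r,st)-\lambda(rt,s)=h\big(rs(t^2-t)\big).
\end{equation}
Use \eqref{eq:move} to compute $\lambda(1,rst)-\lambda(rt,s)$, once directly and once through $\lambda(r,st)$. This gives
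\[h\big(s(r^2t^2-rt)\big)=h\big(st(r^2-r)\big)+h\big(rs(t^2-t)\big),\]
that is, $h\big(s(r^2-r)(t^2-t)\big)=0$. Applying \eqref{eq:ideal} twice, we get $h=0$.

Thus $\lambda(r,s)=-\mu(r,s)=\zeta(rs)$, where $\zeta:=\lambda(1,\cdot)$ is additive, and $H/\zeta(R)$ is abelian. Every element of $Y=HU_2$ can therefore be written as
\[x_{\alpha_1}(r_1)\,x_{\alpha_1+\alpha_2}(r_2)\,x_{\alpha_3}(r_3)\,x_{\alpha_2+\alpha_3}(r_4)\,\zeta(r_5)\,x_{\alpha_2}(r_6).\]
Since $\zeta(r)$ maps to $x_{\alpha_1+\alpha_2+\alpha_3}(\pm r)$, the map $Y\to U_L$ is injective by (U1).
\end{proof}

\section{Presentations in the simply laced case}\label{sec:final}

For simply laced $A$, the condition \eqref{co} is empty.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Proposition~\ref{prop:A3} gives \eqref{rk3}, so Proposition~\ref{prop:spherical} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corC}]
The local ring $R$ has no quotient $\F_2$. If $A$ is $3$-spherical, the presentation follows from Proposition~\ref{prop:A3} and Theorem~\ref{thmB}. For the converse we rely, as does \cite{Cor26}, on a theorem of Caprace and Marquis \cite[Theorem E]{CM24}: if $A$ is $2$-spherical, $R$ is a domain and $\pi\colon\wt U\to U^+_R$ is injective, then $A$ is $3$-spherical. It applies because the presentation of $\ov U_R^+$ makes $\varphi_R\circ\pi$, and hence $\pi$, injective.
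\end{proof}

\end{document}
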